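# A martingale proof of the Maurer–Pontil concentration inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maurer and Pontil proved Bernstein- and Hoeffding-type inequalities for functions of independent random variables by the entropy method. In their variance terms the supremum is outside the sum over coordinates, whereas the classical martingale argument puts it inside. We show that the martingale argument gives the full result once its exponent is averaged over the orderings of the coordinates. The reduction to one variable uses only conditional expectations, two applications of Jensen's inequality, and a transposition. All three Maurer–Pontil inequalities follow, with the same or smaller constants.

## 1. The theorem

Let $X_1,\dots,X_n$ be independent random variables in arbitrary measurable spaces, and let $f=f(X_1,\dots,X_n)$ be real and integrable. Write $\mathbb E_k$ for integration over $X_k$ alone, and put
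$$f_k=f-\mathbb E_kf .$$
As in [9], for a real random variable $Y$ let
$$\|Y\|_{\psi_1}=\sup_{r\ge1}\frac{\|Y\|_r}{r},\qquad \|Y\|_{\psi_2}=\sup_{r\ge1}\frac{\|Y\|_r}{\sqrt r}.$$

Fix $p,q\in(1,\infty)$ with $1/p+1/q=1$. Taking norms in $X_k$ alone, with the other variables frozen, define
$$\sigma_k=\|f_k\|_{\psi_1},\qquad \rho_k=\|f_k\|_{2p},\qquad \tau_k=\|f_k\|_{\psi_2}.$$
These are functions of $(X_j)_{j\ne k}$. With $\|\cdot\|_\infty$ denoting the essential supremum, put
$$V_\sigma=\Big\|\sum_k\sigma_k^2\Big\|_\infty,\quad V_\rho=\Big\|\sum_k\rho_k^2\Big\|_\infty,\quad V_\tau=\Big\|\sum_k\tau_k^2\Big\|_\infty,\quad M=\max_k\|\sigma_k\|_\infty .$$

**Theorem 1.** *For every $t>0$, the probability $\Pr\{f-\mathbb Ef>t\}$ is at most each of*
$$\text{(a)}\ \exp\Big(\frac{-t^2}{8V_\sigma+2eMt}\Big),\qquad \text{(b)}\ \exp\Big(\frac{-t^2}{2V_\rho+2eqMt}\Big),\qquad \text{(c)}\ \exp\Big(\frac{-t^2}{8V_\tau}\Big).$$
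*In (b), $qM$ may be replaced by $\sqrt q\,\max_k\|\tau_k\|_\infty$.*

A bound is read as $1$ if its denominator is infinite, and as $0$ if its denominator vanishes.

Parts (a) and (b) are the principal results of Maurer and Pontil [9, Theorems 3.2 and 3.3], and part (c) is their Theorem 3.1. In place of our $8$, they have $4e^2$ in (a) and $32e$ in (c). Part (b) is exactly their statement.

## 2. Earlier proofs, and what is new

**The difficulty.** The martingale method of Azuma [1] and McDiarmid [10] has been extended to unbounded differences by Kontorovich [6] and Birrell [2]. Applied directly here, it gives (a) with $\sum_k\|\sigma_k\|_\infty^2$ in place of $V_\sigma$.

This can lose a factor of order $n$. Let $X_1$ be uniform on $\{2,\dots,n\}$, let the other variables be uniform signs, and take $f=X_{X_1}$. Then $\sigma_1\le2$, and $\sigma_k=\mathbf 1\{X_1=k\}$ for $k\ge2$. So $V_\sigma\le5$, while $\sum_k\|\sigma_k\|_\infty^2\ge n-1$. A proof at full strength must keep the supremum outside the sum.

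**The original proof.** Maurer and Pontil do this by the entropy method [3, 4, 8]. Their proof of (a) and (b) quotes four results:

- the subadditivity of entropy;
- Herbst's integral formula for the logarithmic moment generating function;
- a formula for entropy as a double integral of tilted variances;
- an optimization lemma.

They combine these with a power-series estimate of the one-variable entropy for each theorem. For related inequalities with heavier tails, see Li and Liu [7].

**A more recent route.** Eshima, Esposito and Paudice [5, §3.1] proved that if $f$ is integrable and bounded above, then
$$\log\mathbb Ee^{f-\mathbb Ef}\le\Big\|\sum_k\log\mathbb E_ke^{f_k}\Big\|_\infty. \tag{1}$$
They call this reverse KL tensorization and apply it to one-sided bounds for heavy tails. Together with a truncation and standard one-variable estimates, it also gives Theorem 1. This is the most direct earlier route that I know.

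Their proof avoids Herbst's formula but still rests on entropy. As they outline it, they decompose the tilted density $e^f/\mathbb Ee^f$ by successive conditioning and average over all orderings. They then apply the conditional Donsker–Varadhan inequality, control the resulting divergences by joint convexity and telescoping entropy differences, and cancel a forward divergence.

**What is new.** The contribution of this note is an elementary proof of (1), and hence of Theorem 1. The inequality (1) is due to [5]. So is the use of all orderings to prove it, a device familiar from the Shapley value [11].

Here we average the *exponents of the ordinary exponential supermartingales*. This can be viewed as dual to the argument of [5], and it removes every step involving entropy. The proof has no change of measure, variational formula, derivative or integral over a parameter. It applies directly to unbounded $f$, so it also needs no truncation.

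The remaining one-variable estimates are of the classical kind used for sums (compare [4, Chapter 2]). They are proved in full in Section 4, and they account for the smaller constants.

## 3. Reduction to one variable

For $S\subseteq[n]=\{1,\dots,n\}$, write $\mathbb E[\,\cdot\mid S]$ for conditional expectation given $(X_j)_{j\in S}$. By independence, this integrates out the other variables, so Fubini's theorem gives
$$\mathbb E[\mathbb E_kg\mid S]=\mathbb E[g\mid S\setminus\{k\}]. \tag{2}$$
In particular, if $g$ does not depend on $X_k$, then $\mathbb E[g\mid S]$ is unchanged when $k$ is added to or removed from $S$. Relations between random variables are understood almost surely.

The following is (1) without the assumption that $f$ is bounded above.

**Proposition 2.** *Let $c_k\ge0$ be a function of $(X_j)_{j\neq k}$, for $k\in[n]$, and let $C$ be a finite constant. If*
$$\mathbb E_ke^{f_k}\le e^{c_k}\ \text{ for all }k\qquad\text{and}\qquad\sum_{k=1}^nc_k\le C,$$
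*then $\mathbb Ee^{f-\mathbb Ef}\le e^C$.*

**Proof.** Let $\pi$ be an ordering of $\{0,1,\dots,n\}$, where $0$ is a marker with no variable attached. For $0\le k\le n$, let $B_k\subseteq[n]$ be the set of nonzero indices that precede $k$ in $\pi$. Put
$$A_\pi=\sum_{k=1}^n\mathbb E[c_k\mid B_k].$$

*Step 1: the usual martingale argument.* Fix $\pi$, and for $k\in[n]$ let
$$Z_k=\exp\mathbb E[f_k-c_k\mid B_k\cup\{k\}].$$
By (2),
$$\log Z_k=\mathbb E[f\mid B_k\cup\{k\}]-\mathbb E[f\mid B_k]-\mathbb E[c_k\mid B_k].$$
The terms involving $f$ telescope along $\pi$, so $\prod_kZ_k=e^{f-\mathbb Ef-A_\pi}$. By Jensen's inequality,
$$\mathbb E[Z_k\mid B_k]\le\mathbb E[e^{f_k-c_k}\mid B_k]=\mathbb E[e^{-c_k}\,\mathbb E_ke^{f_k}\mid B_k]\le1 .$$
The factors preceding $Z_k$ in the order $\pi$ depend only on $(X_j)_{j\in B_k}$. Integrating out the variables from last to first therefore gives
$$\mathbb E\,e^{f-\mathbb Ef-A_\pi}\le1. \tag{3}$$

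*Step 2: averaging over orderings.* Write $\operatorname{avg}$ for the average over all $\pi$, with $X_1,\dots,X_n$ held fixed. Exchanging the places of $0$ and $k$ shows that, for uniform $\pi$, the sets $B_k$ and $B_0\setminus\{k\}$ have the same distribution. Since $c_k$ does not depend on $X_k$,
$$\operatorname{avg}\mathbb E[c_k\mid B_k]=\operatorname{avg}\mathbb E[c_k\mid B_0\setminus\{k\}]=\operatorname{avg}\mathbb E[c_k\mid B_0].$$
The conditioning is now the same for every $k$, so we can sum inside it:
$$\operatorname{avg}A_\pi=\operatorname{avg}\mathbb E\Big[\sum_kc_k\Bigm|B_0\Big]\le C. \tag{4}$$
By (4), convexity of the exponential, and (3),
$$\mathbb E\,e^{f-\mathbb Ef-C}\le\mathbb E\,e^{f-\mathbb Ef-\operatorname{avg}A_\pi}\le\operatorname{avg}\mathbb E\,e^{f-\mathbb Ef-A_\pi}\le1.\qquad\blacksquare$$

## 4. Proof of Theorem 1

In the three cases, set
$$\text{(a)}\ \ v_k=4\sigma_k^2,\ b=eM;\qquad \text{(b)}\ \ v_k=\rho_k^2,\ b=eqM;\qquad \text{(c)}\ \ v_k=4\tau_k^2,\ b=0 .$$
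We may assume that $b$ and $\|\sum_kv_k\|_\infty$ are finite. We claim that, for $\lambda>0$ with $b\lambda<1$,
$$\mathbb E_ke^{\lambda f_k}\le\exp\Big(\frac{\lambda^2v_k}{2(1-b\lambda)}\Big). \tag{5}$$
To prove this, freeze all variables except $X_k$, so that $Y=f_k$ is a centered real random variable.

**Cases (a) and (b).** For integers $m\ge2$ we have $m^m\le2\,m!\,e^{m-2}$. Indeed, equality holds at $m=2$, and passing from $m$ to $m+1$ multiplies $m^m/m!$ by $(1+1/m)^m\le e$. In case (a), it follows that
$$\mathbb E|Y|^m\le(m\sigma_k)^m\le\tfrac12\,m!\,v_kb^{m-2}.$$
In case (b), we have $\mathbb EY^2\le v_k$. For $m\ge3$, Hölder's inequality and $m^{m-2}\le m^m/4$ give
$$\mathbb E|Y|^m\le\|Y\|_{2p}^2\,\|Y\|_{q(m-2)}^{m-2}\le\rho_k^2\,(qm\sigma_k)^{m-2}\le\tfrac12\,m!\,v_kb^{m-2}.$$
For the variant of (b), use $\|Y\|_{q(m-2)}\le\sqrt q\,m\tau_k$ in the same line, with $b=e\sqrt q\max_k\|\tau_k\|_\infty$. In each case, since $\mathbb EY=0$,
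$$\mathbb Ee^{\lambda Y}\le1+\sum_{m\ge2}\frac{\lambda^m\,\mathbb E|Y|^m}{m!}\le1+\frac{\lambda^2v_k}{2(1-b\lambda)},$$
which implies (5).

**Case (c).** We have $\mathbb Ee^{-\lambda Y}\ge1$ because $Y$ is centered. Also $\mathbb EY^{2m}\le(2m)^m\tau_k^{2m}$ and $(2m)!\ge2\,m^m\,m!$ for $m\ge1$. Hence
$$\mathbb Ee^{\lambda Y}\le2\,\mathbb E\cosh(\lambda Y)-1=1+2\sum_{m\ge1}\frac{\lambda^{2m}\,\mathbb EY^{2m}}{(2m)!}\le\sum_{m\ge0}\frac{(2\lambda^2\tau_k^2)^m}{m!}=e^{2\lambda^2\tau_k^2},$$
which is (5).

**Conclusion.** Take any $v>\|\sum_kv_k\|_\infty$. Apply Proposition 2 to $\lambda f$, with $c_k$ the exponent on the right of (5). Markov's inequality, with $\lambda=t/(v+bt)$, gives
$$\Pr\{f-\mathbb Ef>t\}\le\exp\Big(-\lambda t+\frac{\lambda^2v}{2(1-b\lambda)}\Big)=\exp\Big(\frac{-t^2}{2v+2bt}\Big).$$
Letting $v$ decrease to $\|\sum_kv_k\|_\infty$ proves the theorem. $\blacksquare$

## 5. A by-product

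This section is not needed for Theorem 1. The bound $\sum_kc_k\le C$ entered the proof only through the inequality in (4). Dropping it gives an estimate in the spirit of the exponential Efron–Stein inequalities of [3].

**Corollary 3.** *Let $c_k\ge0$ be an integrable function of $(X_j)_{j\ne k}$ with $\mathbb E_ke^{f_k}\le e^{c_k}$, for $k\in[n]$, and put $\Psi=\sum_kc_k$. Then for every $\theta>0$,*
$$\mathbb E\exp\Big(\frac{\theta}{1+\theta}(f-\mathbb Ef)\Big)\le\big(\mathbb Ee^{\theta\Psi}\big)^{1/(1+\theta)}.$$

**Proof.** Let $\bar A=\operatorname{avg}\mathbb E[\Psi\mid B_0]$. The proof of Proposition 2 shows that $\mathbb Ee^{f-\mathbb Ef-\bar A}\le1$. Jensen's inequality gives $\mathbb Ee^{\theta\bar A}\le\mathbb Ee^{\theta\Psi}$. With $s=\theta/(1+\theta)$, Hölder's inequality yields
$$\mathbb Ee^{s(f-\mathbb Ef)}\le\big(\mathbb Ee^{f-\mathbb Ef-\bar A}\big)^{s}\big(\mathbb Ee^{\theta\bar A}\big)^{1-s}\le\big(\mathbb Ee^{\theta\Psi}\big)^{1-s}.\qquad\blacksquare$$
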